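\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\co}{\operatorname{co}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\lambda}

\begin{document}
\title[A short proof of Hall's hyperplane theorem.]
{A short proof of Hall's theorem on contracting hyperplane elements.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroid, 3-connected, hyperplane, contraction}

\begin{abstract}
Let $\tilde K_{3,n}$ denote $K_{3,n}$ together with a triangle on a
part of size three. Hall showed that, in a 3-connected matroid $M$ that
is not the bond matroid of such a graph, every non-empty hyperplane has
an element $h$ for which the simplification of $M/h$ is 3-connected. We
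give a short, self-contained proof that rests on submodularity and
orthogonality. We also note that the list of exceptions begins at
$n=2$, rather than at $n=3$.
\end{abstract}
\maketitle

\section{Introduction.}
Inductive arguments about a 3-connected matroid $M$ often call for an
element $x$, lying in a prescribed set, such that the simplification
$\si(M/x)$ is 3-connected. Oxley, Semple and Whittle~\cite{basis}
studied the removal of elements relative to a basis, and Hall and
Mayhew~\cite{hallmayhew} studied contraction from a cocircuit.
Answering a question of Whittle, Hall~\cite{hall} dealt with
hyperplanes.

The exceptions in the hyperplane problem come from the graph
$\tilde K_{3,n}$, which consists of a triangle $v_1v_2v_3$, further
vertices $u_1,\dots,u_n$, and all the edges $u_iv_j$. Wu~\cite{wu}
had observed that its bond matroid has only three elements that can be
contracted in the above sense. The purpose of this paper is to give a
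short proof of Hall's theorem, which reads as follows.

\begin{theorem}\label{main}
For a 3-connected matroid $M$ of rank at least two, the following are
equivalent.
\begin{itemize}
\item[(a)] Some hyperplane $H$ of $M$ contains no element $h$ for which
$\si(M/h)$ is 3-connected.
\item[(b)] $M\cong M^*(\tilde K_{3,n})$ for some $n\geq 2$.
\end{itemize}
\end{theorem}

The statement in \cite[Theorem 1.1]{hall} has $n\geq 3$ and no
condition on the rank, and so it overlooks four small matroids. Three
are $U_{1,1}$, $U_{1,2}$ and $U_{1,3}$, in which the empty hyperplane
satisfies (a) vacuously. The fourth is $M^*(\tilde K_{3,2})$, the cycle
matroid of the triangular prism. The two triangles of the prism form a
hyperplane, and contracting any of their edges and simplifying leaves
a vertex of degree two. For every other 3-connected matroid the two
statements agree.

The only earlier proof that we know of is Hall's. It uses Bixby's
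lemma, the calculus of local connectivity, and a lengthy analysis of
segments. It then goes through the cases for two crossing
3-separations twice: once to show that each side of a vertical
3-partition has a contractible element \cite[Theorem 1.2]{hall}, and
once more for the theorem itself. We keep Hall's idea of uncrossing
against a minimal side, and her way of finishing once the complement
of $H$ is known to be a triad \cite[Lemmas 3.4 and 3.8]{hall}. The
saving comes from taking both sides of a separation to be flats and
asking whether the \emph{restriction of $M$ to a side is connected}.
If it is not, then the side can be shrunk. If it is, then a single
corner of two crossing separations tells us all that we need. No result
of \cite{hall} is assumed, and neither Bixby's lemma nor local
connectivity is used.

Some of our intermediate statements have known relatives.
Lemma~\ref{apex} is essentially a special case of a lemma of
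Whittle~\cite[Lemma 3.8]{whittle}. Lemma~\ref{pendant} takes the place
of \cite[Lemma 3.2]{hall}. The configuration that it produces is what
Costalonga~\cite{costalonga} calls a carambole, and versions of that
lemma and of the triad argument in Sublemma~\ref{triad} appear in his
paper.

Section 2 expresses the failure of 3-connectivity in terms of flats.
Section 3 contains three lemmas on the resulting separations, and
Section 4 deduces Theorem~\ref{main}. Our notation follows
Oxley~\cite{oxley}, and we write $X-x$ and $X\cup x$ for $X-\{x\}$ and
$X\cup\{x\}$. By \emph{orthogonality} we mean that a circuit and a
cocircuit never meet in exactly one element.

\section{Preliminaries.}
Throughout, $M$ is a 3-connected matroid with ground set $E$ and rank
function $r$. The first three lemmas below are standard facts, recast
for sets that may overlap. Whenever $P\cup Q=E$, put
\[
\la(P,Q)=r(P)+r(Q)-r(M).
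\]

\begin{lemma}\label{conn}
If $P\cup Q=E$, where $P$ is non-spanning and $|P|\geq 2$, then
$\la(P,Q)\geq 2$.
\end{lemma}
\begin{proof}
The set $E-P$ contains a cocircuit and $M$ has no coloops, so
$|E-P|\geq 2$. Hence $\la(P,Q)\geq\la(P,E-P)\geq 2$.
\end{proof}

A \emph{split at $x$} is a pair $(A,B)$ of proper flats such that
$A\cup B=E$, $x\in A\cap B$ and $\la(A,B)\leq 2$. We call $A$ and $B$
\emph{sides at $x$}. Each side contains $x$ and an element outside the
other side, so $\la(A,B)=2$ by Lemma~\ref{conn}. As neither side is
spanning, both have rank at least three. In particular, if $M$ has a
split, then $r(M)\geq 4$ and $M$ is simple. We recognise sides by the
following criterion.
\begin{equation}\label{side}
\parbox{0.84\textwidth}{\itshape If $P\cup Q=E$, $x\in P\cap Q$,
$\la(P,Q)\leq 2$, and $P$ is a proper flat of rank at least three,
then $P$ is a side at $x$.}
\end{equation}
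Indeed, these conditions give $r(Q)<r(M)$, so $(P,\cl(Q))$ is a split.

\begin{lemma}\label{exists}
If $\si(M/x)$ is not 3-connected, then $M$ has a split at $x$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be a $k$-separation of $N=\si(M/x)$ with $k\in\{1,2\}$, so
that $r_N(X)+r_N(Y)\leq r(N)+k-1$. As $N$ is simple, $r_N(X)$ and
$r_N(Y)$ are at least $k$, and hence both are less than $r(N)=r(M)-1$.
The flats $\cl(X\cup x)$ and $\cl(Y\cup x)$ of $M$ cover $E$ and have
ranks $r_N(X)+1$ and $r_N(Y)+1$. They therefore form a split at $x$.
\end{proof}

\begin{lemma}\label{span}
If $(A,B)$ is a split at $x$, then $A-B$ spans $A$ and $B-A$ spans
$B$. Consequently, a flat avoiding $x$ contains neither $A-B$ nor
$B-A$, and a cocircuit containing $x$ meets both.
\end{lemma}
\begin{proof}
By Lemma~\ref{conn}, $\la(B,A-B)\geq 2=\la(B,A)$, so $r(A-B)=r(A)$.
Likewise $r(B-A)=r(B)$. Thus each of $A-B$ and $B-A$ spans $x$, and
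the remaining assertions follow.
\end{proof}

A \emph{line} is a rank-2 flat, and it is \emph{long} if it has at
least three elements. In a simple matroid, a flat containing two
elements of a line contains the whole line. Hence, given any split, a
long line lies in one of its sides. We say that a long line $L$ is
\emph{pendant at $x$} if $x\in L$ and $(L-x)\cup c$ is a cocircuit for
some $c\notin L$. A line is \emph{pendant} if it is pendant at some
element.

\begin{lemma}\label{apex}
If $L$ is pendant at $x$, with cocircuit $(L-x)\cup c$, then $M$ has
no split at $c$.
\end{lemma}
\begin{proof}
If $(A,B)$ were a split at $c$, labelled so that $L\subseteq A$, then
the cocircuit would avoid $B-A$, contrary to Lemma~\ref{span}.
\end{proof}

\section{Some useful lemmas.}
Our first lemma gives two ways of shrinking a side. Each ends in
either a side or a pendant line.

\begin{lemma}\label{trim}
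Let $(A,B)$ be a split at $x$. Suppose that either
\begin{itemize}
\item[(i)] $P$ is a flat with $x\in P\subseteq A$ and
$|A-(B\cup P)|\leq 1$; or
\item[(ii)] $P$ is the component of $M|A$ that contains $x$.
\end{itemize}
Then either $P$ is a side at $x$, or $P$ is a long line and $A-B$ is a
cocircuit of the form $(P-x)\cup c$ with $c\notin P$.
\end{lemma}
\begin{proof}
In case (ii), $P$ is a flat and $r(A-P)=r(A)-r(P)$. Also
$r(B\cup P)\leq r(B)+r(P)-1$, since $x\in B\cap P$. Hence
$\la(A-P,B\cup P)\leq 1$, and Lemma~\ref{conn} gives $|A-P|\leq 1$.
Thus (i) holds in both cases.

We may assume that $P\neq A$, so that $r(P)<r(A)$. Since $A-B$ spans
$A$, the set $A-(B\cup P)$ has exactly one element $c$, and
$\la(P,B\cup c)\leq 2$. If $r(P)\geq 3$, then $P$ is a side at $x$ by
\eqref{side}. Otherwise, since $A-B=(P-B)\cup c$ has rank
$r(A)\geq 3$, we have $r(P-B)=2$ and $r(A)=3$. So $P$ is a long line
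meeting $B$ only in $x$, and $B$ is a hyperplane with complement
$A-B=(P-x)\cup c$.
\end{proof}

The next lemma is the only place where two splits are uncrossed.

\begin{lemma}\label{cross}
Let $(A,B)$ be a split with $M|A$ connected. Let $(A',B')$ be a split
at an element $y\in A-B$, with $|B\cap A'|\geq 2$, and put
$P=A\cap B'$. Then $P\neq A$, and either $P$ is a side at $y$, or $P$
is a long line and $P-y$ is a cocircuit of $M|A$. In both cases
$y\in\cl(P-y)$.
\end{lemma}
\begin{proof}
The flat $B$ avoids $y$, so by Lemma~\ref{span} both $A'-B'$ and
$B'-A'$ meet $A$. Thus $P\neq A$ and $P\not\subseteq A'$. By
submodularity,
\[
\la(A\cap B',B\cup A')+\la(B\cap A',A\cup B')
\leq\la(A,B)+\la(A',B')=4.
\]
The second term on the left is at least two by Lemma~\ref{conn}, so
$\la(P,B\cup A')\leq 2$. If $r(P)\geq 3$, then $P$ is a side at $y$ by
\eqref{side}, and $y\in\cl(P-y)$ by Lemma~\ref{span}.

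Otherwise $P$ is a line meeting $A'$ only in $y$, so $P-y=A-A'$. The
flat $A\cap A'$ contains $y$, and so together with any element of
$P-y$ it spans $A$. Hence $P-y$ is a cocircuit of $M|A$. As $M|A$ has
no coloops, $|P-y|\geq 2$. Thus $P$ is long and $y\in\cl(P-y)$.
\end{proof}

Together, these two lemmas show that being pendant spreads along a
line.

\begin{lemma}\label{pendant}
If $L$ is a pendant line and $M$ has a split at every element of $L$,
then $L$ is pendant at each of its elements.
\end{lemma}
\begin{proof}
Let $L$ be pendant at $x$, with cocircuit $D=(L-x)\cup c$, and suppose
that $L$ is not pendant at some $y\in L-x$. Take a side at $y$ that
contains $L$. In the restriction to this side, the component
containing $y$ includes $L$. It is therefore not a line pendant at
$y$, so by Lemma~\ref{trim} it is a side at $y$. We thus have a split
$(A,B)$ at $y$ with $L\subseteq A$ and $M|A$ connected.

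Choose $z\in L-\{x,y\}$ and a split $(A',B')$ at $z$ with
$L\subseteq A'$. Since $y\in D$, Lemma~\ref{span} shows that $D$ meets
both $B-A$ and $A-B$. Hence $c\notin A$ and $L\not\subseteq B$, so
$L\cap B=\{y\}$. In the same way $L\cap B'=\{z\}$.

Now $z\in A-B$. The flat $B'$ avoids $y$, so it does not contain
$B-A$. Hence $B\cap A'$ contains an element of $B-A$ as well as $y$.
By Lemma~\ref{cross}, some circuit in $A\cap B'$ contains $z$. This
circuit meets $D$ only in $z$, contrary to orthogonality.
\end{proof}

\section{Proof of main theorem.}
We can now prove Theorem~\ref{main}, which we repeat in compact form.

\begin{theorem}[Main theorem]
Let $M$ be 3-connected with $r(M)\geq 2$. Some hyperplane $H$ of $M$
contains no element $h$ with $\si(M/h)$ 3-connected precisely when
$M\cong M^*(\tilde K_{3,n})$ for some $n\geq 2$.
\end{theorem}
\begin{proof}
In $\tilde K_{3,n}$, write $t_{ij}$ for the edge $u_iv_j$, and $c_j$
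for the edge opposite $v_j$ in the triangle $v_1v_2v_3$. The cycle
matroid has the following property.
\begin{equation}\label{pattern}
\parbox{0.84\textwidth}{\itshape The ground set is partitioned into a
triangle $C=\{c_1,c_2,c_3\}$ and triads
$T_i=\{t_{i1},t_{i2},t_{i3}\}$, $1\leq i\leq n$, and every set
$(T_i-t_{ij})\cup c_j$ is a triangle.}
\end{equation}

Suppose first that $M=M^*(\tilde K_{3,n})$ with $n\geq 2$. Then $E-C$
is a hyperplane. Deleting $t_{ij}$ from the graph and suppressing
$u_i$ gives the 3-connected graph $\tilde K_{3,n-1}$ with an extra edge
parallel to $c_j$. The cycle matroid of the result is cosimple, so it
is the dual of $\si(M/t_{ij})$. It has a parallel pair and at least
seven elements, so it is not 3-connected.

Conversely, let $H$ be a hyperplane as in the statement, and let $C$
be the cocircuit $E-H$. By Lemma~\ref{exists} there is a split at every
element of $H$. We call these \emph{$H$-splits}, and their sides
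\emph{$H$-sides}. Since $H\neq\emptyset$, the matroid $M$ is simple
and $r(M)\geq 4$. Minimality of $H$-sides will refer to inclusion.

\begin{sublemma}\label{disconnected}
If $(A,B)$ is an $H$-split such that $A$ is a minimal $H$-side and
$B\not\subseteq H$, then $M|A$ is disconnected.
\end{sublemma}
\begin{proof}
Suppose that $M|A$ is connected. Since $B$ is a proper flat other than
the hyperplane $H$, the set $H-B$ is non-empty. For each $y\in H-B$,
take a split $(A',B')$ at $y$. As $|B|\geq 3$, we may label it so that
$|B\cap A'|\geq 2$. Lemma~\ref{cross} and the minimality of $A$ now
give a long line $L_y\subseteq A$ through $y$ such that $L_y-y$ is a
cocircuit of $M|A$.

Assume that $L_y\subseteq H$ for some such $y$. Since
$|L_y\cap B|\leq 1$, there is an element $z\in L_y-y$ that lies in
$H-B$. By orthogonality in $M|A$, the long line $L_z$ contains a second
element of $L_y-y$, so $L_z=L_y$. Thus $L_y$ contains two distinct
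cocircuits of $M|A$, and
\[
r(A-L_y)\leq r(A)-2=r(A)-r(L_y).
\]
Since $L_y\neq A$, this contradicts the connectivity of $M|A$.
Therefore $L_y-y\subseteq A\cap C$ for every $y\in H-B$.

The sets $A\cap H$ and $B\cap H$ cover $H$ and have an element in
common, and $r(B\cap H)\leq r(B)-1$. By submodularity,
\[
r(A\cap H)\geq r(H)+1-r(B\cap H)\geq r(M)-r(B)+1=r(A)-1.
\]
So the non-empty set $A\cap C$ is a cocircuit of $M|A$, and hence it
equals $L_y-y$ for every $y\in H-B$. Then $\cl(A\cap C)$ is a line
containing both $A\cap C$ and $H-B$, so it contains $A-B$. But $A-B$
has rank at least three by Lemma~\ref{span}.
\end{proof}

\begin{sublemma}\label{noside}
$H$ contains a pendant line, but contains no $H$-side.
\end{sublemma}
\begin{proof}
Choose a minimal $H$-side $A$, taking $A\subseteq H$ if $H$ contains
any $H$-side. Let $(A,B)$ be a split at $x\in H$. Then
$B\not\subseteq H$, since otherwise both $A$ and $B$ would lie in $H$.
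By Sublemma~\ref{disconnected}, the component $P$ of $M|A$ containing
$x$ is a proper subset of $A$, so it is not an $H$-side. By
Lemma~\ref{trim}, $P$ is a pendant line with cocircuit
$A-B=(P-x)\cup c$.

Lemma~\ref{apex} gives $c\notin H$. Hence $A\not\subseteq H$, and by
the choice of $A$ no $H$-side lies in $H$. Moreover, the non-empty set
$H-B$ lies in $P-x$. So $P$ has two elements in $H$, and
$P\subseteq H$.
\end{proof}

\begin{sublemma}\label{triad}
Let $L\subseteq H$ be a pendant line. Then $|L|=|C|=3$, and there is a
bijection $y\mapsto c_y$ from $L$ to $C$ such that each
$(L-y)\cup c_y$ is a triad.
\end{sublemma}
\begin{proof}
Lemma~\ref{pendant} gives a cocircuit $(L-y)\cup c_y$ for each
$y\in L$, and $c_y\in C$ by Lemma~\ref{apex}. If two of the $c_y$ were
equal, cocircuit elimination would give a cocircuit inside $L$. Then
$\la(L,E-L)\leq 1$, contrary to Lemma~\ref{conn}. So the $c_y$ are
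distinct. Let $T$ consist of three of them. They are coloops of
$M\ba L$, so
\[
r(E-T)\leq r(E-(L\cup T))+r(L)\leq (r(M)-3)+2<r(M).
\]
Thus $T$ contains a cocircuit. Since $T\subseteq C$, we have $T=C$,
and the assertions follow.
\end{proof}

\begin{sublemma}\label{partition}
The pendant lines contained in $H$ partition $H$.
\end{sublemma}
\begin{proof}
Let $h\in H$, and let $(A,B)$ be a split at $h$. The last two
sublemmas give $|C|=3$, so we may assume that $|(A-B)\cap C|\leq 1$.
Then the flat $A\cap H$ satisfies condition (i) of Lemma~\ref{trim}.
By Sublemma~\ref{noside} it is not a side at $h$, so it is a pendant
line through $h$.

Now let $L$ and $L'$ be pendant lines in $H$ through $h$. By
Sublemma~\ref{triad}, $h$ lies in a triad contained in $L\cup C$. By
orthogonality the triangle $L'$ contains a second element of this
triad, which must belong to $L$. Hence $L'=L$.
\end{proof}

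Let $T_1,\dots,T_n$ be the pendant lines in $H$. As $r(H)\geq 3$, we
have $n\geq 2$. By Sublemmas~\ref{triad} and~\ref{partition}, the
elements can be labelled so that $M^*$ satisfies \eqref{pattern}. It
remains to check that \eqref{pattern} determines the rank function of
a matroid $N$.

Given $X\subseteq E(N)$, repeatedly add the third element of any
triangle listed in \eqref{pattern} that has exactly two elements in
the current set. This produces a set $F$ of the same rank as $X$. Form
$S$ by choosing one element from each non-empty set $F\cap T_i$. Any
two elements of $T_i$ lie in a listed triangle with an element of $C$,
so $S\cup(F\cap C)$ spans $F$. By orthogonality with the triads $T_i$,
no circuit in $S\cup(F\cap C)$ meets $S$. Therefore
\[
r_N(X)=|S|+\min\{2,|F\cap C|\},
\]
and the right-hand side depends only on $X$ and the labelling. Hence
$M^*\cong M(\tilde K_{3,n})$, with $H$ corresponding to the edge set of
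$K_{3,n}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{costalonga}
J. P. Costalonga, A splitter theorem on 3-connected matroids,
arXiv:1405.6454.

\bibitem{hall}
R. Hall, On contracting hyperplane elements from a 3-connected matroid,
\emph{Adv. in Appl. Math.} \textbf{43} (2009), 12--23. Statements and
numbering are quoted from arXiv:0802.3527.

\bibitem{hallmayhew}
R. Hall and D. Mayhew, Contracting an element from a cocircuit,
arXiv:0801.2010.

\bibitem{oxley}
J. Oxley, \emph{Matroid Theory}, second edition, Oxford University
Press, 2011.

\bibitem{basis}
J. Oxley, C. Semple and G. Whittle, Maintaining 3-connectivity relative
to a fixed basis, \emph{Adv. in Appl. Math.} \textbf{41} (2008), 1--9.

\bibitem{whittle}
G. Whittle, Stabilizers of classes of representable matroids,
\emph{J. Combin. Theory Ser. B} \textbf{77} (1999), 39--72.

\bibitem{wu}
H. Wu, On contractible and vertically contractible elements in
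3-connected matroids and graphs, \emph{Discrete Math.} \textbf{179}
(1998), 185--203.

\end{thebibliography}
\end{document}
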